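# Hopf's method for the interaction of a Navier–Stokes fluid with a linearly elastic shell

Claude

*Autonomous unpublished manuscript*

## Conventions and notation

Vector fields are set in bold type, $I=(0,T)$ is a bounded time interval, and $c$ is a generic constant. The space of smooth, divergence-free fields with compact support in an open set $O$ is denoted by $C^\infty_{c,\sigma}(O)$. Functions on the shell and on a fluid domain are extended by zero where necessary. For a function $w$ on a fluid domain, $\nabla w$ means the gradient taken in that domain and then extended by zero. The classical results that we use are listed in the appendix.

## 1 Introduction

Weak solutions for a viscous incompressible fluid bounded by an elastic plate were constructed by Chambolle, Desjardins, Esteban and Grandmont [CDEG05] for a damped plate. Grandmont [Gra08] removed the damping. In his thesis [Len11], Lengeler treated a linearly elastic Koiter shell of arbitrary shape that moves in the normal direction; see also [LR14]. His main theorem says that data of finite energy give rise to a weak solution, which exists until the displacement reaches the width of the tubular neighbourhood of the reference surface.

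Two difficulties shape the known proofs. The first is that the fluid domain depends on the solution. In [Len11], [LR14] one prescribes and regularizes the motion of the boundary, solves a linear problem, and restores the coupling by a set-valued fixed point theorem. One then removes the regularization and continues the solution in time. This framework is still in use; see [MR26]. An alternative is time discretization with operator splitting [MČ13], [TW20], [MS22]. For time-periodic problems, fixed point arguments have been carried out at the Galerkin level [MiS23], [Min26]. The second difficulty is the strong convergence of the velocities. It has been obtained from time differences [CDEG05], [Gra08], from Ehrling-type inequalities that are uniform in the domain [Len11], and from generalized Aubin–Lions theorems [MČ19], [MS22]. For prescribed domains see also [Mou16].

In this paper we prove Lengeler's theorem, with the same data and the same notion of solution, by solving one sequence of ordinary differential equations and passing to the limit once. The basis of the proof is a redundant, countable family of Galerkin functions, which we call *modes*. An interior mode is a fixed divergence-free field with compact support. It is not transported with the domain, but switched off when the wall comes close to its support. A shell mode is an explicit extension of a shell velocity, and is switched off when the wall leaves the region in which that extension is valid. The mass matrix of such a family is degenerate, so in the $n$-th system we add $1/n$ to its diagonal.

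The resulting approximations exist for all times. They satisfy the incompressibility condition, the no-slip condition and an energy identity exactly, on their own domain. As in Hopf's construction for a fixed domain [Hop51], they converge weakly at every single time. Strong convergence then follows from Rellich's theorem and dominated convergence. We need no decoupled problem, fixed point argument, time stepping, regularization of the boundary or the data, fractional Sobolev space, Aubin–Lions theorem, or continuation of weak solutions.

Apart from Hopf's scheme, several ideas come from earlier work. The normal extension of shell velocities, the correction of their mean value, and the splitting of test functions into a shell part and an interior part are taken from [Len11]. So is the use of the Arzelà–Ascoli theorem for the tested momenta. The completion of the extension by Bogovskii's operator follows [MS22]. Galerkin functions built from such extensions occur in [MiS23]. Shrinking the support of a divergence-free field is a classical device, used for plates in [CDEG05]. We prove all of these ingredients in the form in which they are needed. The switched modes with a regularized mass matrix, which make Hopf's argument applicable, appear to be new.

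Section 2 contains the facts about variable domains. Sections 3 and 4 describe the shell energy and the coupled system. The theorem is stated and proved in Section 5, and Section 6 comments on the scope of the method.

## 2 Variable domains

Let $\Omega\subset\mathbb R^3$ be a bounded domain with $C^4$ boundary, outer unit normal $\boldsymbol\nu$ and surface measure $dA$. The fixed part $\Gamma$ of the boundary is a union of domains in $\partial\Omega$ with $C^{1,1}$ boundary that meets every component of $\partial\Omega$. The movable part is the compact surface with boundary $M=\partial\Omega\setminus\Gamma$.

Let $S_\alpha$ be the open $\alpha$-neighbourhood of $\partial\Omega$. Let $\kappa$ be the largest number for which $(q,s)\mapsto q+s\boldsymbol\nu(q)$ is a $C^3$ diffeomorphism of $\partial\Omega\times(-\kappa,\kappa)$ onto $S_\kappa$. We use $(q,s)$ as coordinates, and regard functions on $\partial\Omega$ as functions on $S_\kappa$ that do not depend on $s$. In these coordinates
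$$dx=\gamma(s)\,ds\,dA,\qquad \gamma(s)=1-2Hs+Gs^2>0,$$
where $H,G\in C^2(\partial\Omega)$ are the mean and the Gaussian curvature. For continuous $\eta:\partial\Omega\to(-\kappa,\kappa)$ we put
$$\Omega_\eta=(\Omega\setminus S_\kappa)\cup\{(q,s)\in S_\kappa:\ s<\eta(q)\}.$$
This set is open, and its boundary is a null set. We fix an open ball $Q$ containing the closure of $\Omega\cup S_\kappa$.

For $0<\alpha\le\kappa$ let
$$\mathcal U_\alpha=\{\eta\in H^2_0(M):\ \|\eta\|_\infty<\alpha\}.$$
For $\alpha<\kappa$ we fix a cutoff $\chi_\alpha\in C_c^\infty(-\kappa,\kappa)$ that equals $1$ near $[-\alpha,\alpha]$. We regard $\chi_\alpha(s)$ as a function on $\mathbb R^3$ that vanishes outside $S_\kappa$.

A function $w\in H^1(\Omega_\eta)$ is absolutely continuous on almost every normal segment, up to the end point $s=\eta(q)$. Its value there is denoted by $\operatorname{tr}_\eta w(q)$. This agrees with the trace in [Len11], which is defined through a transformation that preserves the normal lines.

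For continuous $w$ we have $\int_{\Omega_\eta}w\,dx=\int_\Omega w\,dx+\int_{\partial\Omega}\int_0^\eta w\gamma\,ds\,dA$. Hence
$$\frac d{dt}\int_{\Omega_\eta}w\,dx=\int_{\Omega_\eta}\partial_tw\,dx+\int_{\partial\Omega}\partial_t\eta\,\gamma(\eta)\operatorname{tr}_\eta w\,dA\tag{2.1}$$
whenever $t\mapsto\eta(t)\in C(\partial\Omega)$ and $t\mapsto w(t)\in C(\overline Q)$ are differentiable.

The domains $\Omega_\eta$ with $\eta\in\mathcal U_\kappa$ need not be Lipschitz domains. We therefore begin with substitutes for the theorems of Sobolev and Rellich.

**Lemma 2.1.** *Let $\alpha<\kappa$ and $\eta\in\mathcal U_\alpha$. Then $\|w\|_{L^4(\Omega_\eta)}\le c\|w\|_{H^1(\Omega_\eta)}$, where $c$ depends only on $\Omega$, $\alpha$ and a bound for $\|\eta\|_{H^2}$.*

**Proof.** We may assume that $w$ is smooth in the open set $\Omega_\eta$. The function $(1-\chi_\alpha)w$ belongs to $H^1_0(\Omega)$, so the usual Sobolev inequality applies to it. For the remaining part, define
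$$z(q,\sigma)=(\chi_\alpha w)(q,\eta(q)+\sigma)\quad\text{on }\partial\Omega\times(-2\kappa,0),$$
with $z=0$ where $\eta+\sigma\le-\kappa$. This shear preserves the measure $ds\,dA$, which is comparable to $dx$ on the support of $\chi_\alpha$. The chain rule and Hölder's inequality with $\frac1{12}+\frac12=\frac7{12}$ give
$$\|z\|_{W^{1,12/7}}\le c\,(1+\|\nabla\eta\|_{L^{12}})\,\|w\|_{H^1(\Omega_\eta)}.$$
Now use $H^2\hookrightarrow W^{1,12}$ on $\partial\Omega$ and $W^{1,12/7}\hookrightarrow L^4$ on the three-dimensional cylinder. ∎

**Proposition 2.2.** *Let $\alpha<\kappa$. Let $\eta_n\in\mathcal U_\alpha$ be bounded in $H^2$ and converge uniformly to $\eta\in\mathcal U_\alpha$, and let $\|w_n\|_{H^1(\Omega_{\eta_n})}\le c$. Then there is $w\in H^1(\Omega_\eta)$ such that, for a subsequence,*
$$w_n\to w\ \text{ in }L^2(Q),\qquad \operatorname{tr}_{\eta_n}w_n\to\operatorname{tr}_\eta w\ \text{ in }L^2(\partial\Omega).$$

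**Proof.** Each closed ball in $\Omega_\eta$ lies in $\Omega_{\eta_n}$ for large $n$. Each point outside $\overline{\Omega_\eta}$ lies outside $\Omega_{\eta_n}$ for large $n$. By Rellich's theorem on countably many balls, a subsequence converges almost everywhere in $Q$ to some $w\in H^1(\Omega_\eta)$. By Lemma 2.1 it is bounded in $L^4(Q)$, so it converges in $L^2(Q)$.

For $0<\delta<(\kappa-\alpha)/2$ put $A_\eta w=\delta^{-1}\int_{\eta-\delta}^\eta w\,ds$. The fundamental theorem of calculus and the Cauchy–Schwarz inequality give
$$\|\operatorname{tr}_\eta w-A_\eta w\|_{L^2(\partial\Omega)}\le c\,\delta^{1/2}\|\nabla w\|_{L^2},$$
and the same holds for $\eta_n,w_n$. Moreover,
$$\|A_{\eta_n}w_n-A_\eta w\|_{L^2(\partial\Omega)}\le c\,\delta^{-1/2}\|w_n-w\|_{L^2}+c\,\delta^{-1}\|\eta_n-\eta\|_\infty^{1/2}\|w\|_{L^2}.$$
Let first $n\to\infty$ and then $\delta\to0$. ∎

We combine the velocities of shell and fluid into pairs $U=(v,\mathbf u)$ and $\Phi=(b,\boldsymbol\varphi)$ in $\mathcal H=L^2(M)\times L^2(Q)$, and we write
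$$\langle U,\Phi\rangle_\eta=\int_Mvb\,dA+\int_{\Omega_\eta}\mathbf u\cdot\boldsymbol\varphi\,dx,\qquad\|U\|_\eta^2=\langle U,U\rangle_\eta .$$
For $\eta\in\mathcal U_\kappa$, let $V(\eta)$ be the closed subspace of all $(v,\mathbf u)\in L^2(M)\times L^2(\Omega_\eta)$ with
$$\int_{\Omega_\eta}\mathbf u\cdot\nabla\zeta\,dx=\int_Mv\,\gamma(\eta)\operatorname{tr}_\eta\zeta\,dA\qquad\text{for all }\zeta\in C^1(\overline Q).\tag{2.2}$$
Thus $\mathbf u$ is divergence free and has the same normal flux as the wall. By density, (2.2) extends to $\zeta\in W^{1,4}(Q)$. If $\mathbf u$ is defined on all of $Q$, membership in $V(\eta)$ refers to its restriction to $\Omega_\eta$.

**Proposition 2.3.** *For $\alpha<\kappa$ there is a linear operator $E_\alpha$, defined on the functions $\beta\in L^2(\partial\Omega)$ with $\int\beta\,dA=0$, with the following properties. For $p=2,4$ it is bounded from $L^p$ to $L^p(Q)$ and from $W^{1,p}$ to $W^{1,p}(Q)$. It satisfies $E_\alpha\beta=\beta\boldsymbol\nu/\gamma(s)$ in $S_\alpha$, and*
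$$\int_{\Omega_\eta}E_\alpha\beta\cdot\nabla\zeta\,dx=\int_{\partial\Omega}\beta\operatorname{tr}_\eta\zeta\,dA\qquad\text{for all }\eta\in\mathcal U_\alpha,\ \zeta\in C^1(\overline Q).$$

**Proof.** The set $D=\Omega\setminus\overline{S_\alpha}$ has $C^3$ boundary. It is connected, because shortening the normal segments maps $\Omega$ homeomorphically onto it. The function $r=\chi_\alpha'\beta/\gamma$ on $D$ satisfies $\int_Dr\,dx=\int\beta\,dA=0$. With the Bogovskii operator $\mathcal B$ of $D$ (see A.1), put
$$E_\alpha\beta=\chi_\alpha\,\beta\,\boldsymbol\nu/\gamma-\mathcal Br.$$
The bounds and the formula in $S_\alpha$ follow at once. Finally,
$$\int_{\Omega_\eta}E_\alpha\beta\cdot\nabla\zeta\,dx=\int_{\partial\Omega}\beta\int_{-\kappa}^\eta\chi_\alpha\,\partial_s\zeta\,ds\,dA+\int_Dr\zeta\,dx=\int_{\partial\Omega}\beta\int_{-\kappa}^\eta\partial_s(\chi_\alpha\zeta)\,ds\,dA,$$
and the last inner integral equals $\operatorname{tr}_\eta\zeta$. ∎

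Fix $e\in H^2_0(M)$ with $e\ge0$ and $e\ne0$. For $\eta\in\mathcal U_\alpha$ and $b\in L^2(M)$ we define
$$P_\eta b=b-\frac{\int_Mb\,\gamma(\eta)\,dA}{\int_Me\,\gamma(\eta)\,dA}\;e,\qquad L^\alpha_\eta b=\big(P_\eta b,\ E_\alpha(\gamma(\eta)P_\eta b)\big).\tag{2.3}$$
We shall also use the spaces
$$\begin{aligned}
Y^I&=W^{1,\infty}(I,L^2(M))\cap L^\infty(I,H^2_0(M)),& Z&=H^2_0(M)\times W^{1,4}(Q),\\
W^I&=H^1(I,L^2(M))\cap L^2(I,H^2_0(M)),& Z^I&=W^I\times\big(H^1(I\times Q)\cap L^\infty(I,L^4(Q))\big).
\end{aligned}$$
Note that $Z\hookrightarrow C(M)\times C(\overline Q)$.

**Lemma 2.4.** *Let $\alpha<\kappa$.*

*(a) For $\eta\in\mathcal U_\alpha$, the operator $L^\alpha_\eta$ is bounded from $L^2(M)$ to $V(\eta)$. If $b\in H^2_0(M)$, the fluid component of $L^\alpha_\eta b$ has the trace $(P_\eta b)\boldsymbol\nu$.*

*(b) Fix $b\in H^2_0(M)$. The map $X:\eta\mapsto L^\alpha_\eta b$ is continuously differentiable from $\mathcal U_\alpha$, equipped with the $W^{1,4}$ norm, to $Z$. It satisfies $\|DX(\eta)v\|_{\mathcal H}\le c\|v\|_{L^2}$ with $c$ independent of $\eta$.*

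*(c) If $\eta\in Y^I$ and $\sup_I\|\eta\|_\infty<\alpha$, then $b\mapsto L^\alpha_\eta b$ is bounded from $W^I$ to $Z^I$.*

**Proof.** Part (a) follows from Proposition 2.3. For the other parts, let $\ell$ be the quotient in (2.3) and let $\beta=\gamma(\eta)(b-\ell e)$. On $\mathcal U_\alpha$, the denominator of $\ell$ is bounded away from zero, and $\gamma(\eta)$ and $\gamma'(\eta)=-2H+2G\eta$ are uniformly bounded.

(b) The space $W^{1,4}(\partial\Omega)$ is a Banach algebra, and $\gamma(\eta)$ is a polynomial in $\eta$. Hence $\ell\in\mathbb R$ and $\beta\in W^{1,4}$ are smooth functions of $\eta$. We have $|D\ell\,v|\le c\|v\|_{L^2}$ and
$$D\beta\,v=\gamma'(\eta)\,v\,(b-\ell e)-\gamma(\eta)\,e\,D\ell\,v.$$
Since $b$ and $e$ are bounded, $\|D\beta\,v\|_{L^2}\le c\|v\|_{L^2}$. Now apply $E_\alpha$.

(c) We have $|\partial_t\ell|\le c(\|\partial_tb\|_{L^2}+\|b\|_{L^2}\|\partial_t\eta\|_{L^2})$, so $P_\eta$ is bounded on $W^I$. The space $W^I$ embeds into $L^2(I,L^\infty)\cap L^\infty(I,L^4)$ (see A.3), while $\partial_t\gamma(\eta)$ and $\nabla\gamma(\eta)$ belong to $L^\infty(I,L^2)$. By the product rule, the norm of $\beta$ in $H^1(I\times\partial\Omega)\cap L^\infty(I,L^4)$ is at most $c\|b\|_{W^I}$. Again apply $E_\alpha$. ∎

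**Proposition 2.5.** *Let $\alpha<\kappa$ and $\eta\in\mathcal U_\alpha$. The pairs $L^\alpha_\eta b$ with $b\in H^2_0(M)$ and the pairs $(0,\boldsymbol\psi)$ with $\boldsymbol\psi\in C^\infty_{c,\sigma}(\Omega_\eta)$ together span a dense subspace of $V(\eta)$.*

**Proof.** Let $(v,\mathbf u)\in V(\eta)$. Taking $\zeta=1$ in (2.2) gives $P_\eta v=v$. By Lemma 2.4(a), $L^\alpha_\eta v$ is a limit of pairs of the first kind. It remains to approximate
$$(v,\mathbf u)-L^\alpha_\eta v=(0,\mathbf w)\in V(\eta).$$
By (2.2), the zero extension of $\mathbf w$ is divergence free in $\mathbb R^3$.

For small $\delta>0$ the map $\Theta=\mathrm{id}+\delta\chi_\alpha\boldsymbol\nu$ is a diffeomorphism of $\mathbb R^3$, and it tends to the identity in $C^1$ as $\delta\to0$. Put
$$\mathbf w_\delta=(\det d\Theta)\,(d\Theta)^{-1}(\mathbf w\circ\Theta).$$
Then $\mathbf w_\delta\to\mathbf w$ in $L^2$. A change of variables gives $\int\mathbf w_\delta\cdot\nabla(\zeta\circ\Theta)\,dx=\int\mathbf w\cdot\nabla\zeta\,dx=0$ for all $\zeta\in C^1$, so $\mathbf w_\delta$ is divergence free.

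The map $\Theta$ preserves the normal lines and increases $s$ by $\delta$ in a neighbourhood of $\overline{S_\alpha}$. Therefore $\Theta^{-1}(\Omega_\eta)=\Omega_{\eta-\delta}$ for small $\delta$, and $\mathbf w_\delta$ has compact support in $\Omega_\eta$. Mollification completes the proof. ∎

## 3 Koiter energy

The surface $M$ is the middle surface of a shell of thickness $2\epsilon_0$, whose Lamé constants satisfy $\mu>0$ and $3\lambda+2\mu>0$. On symmetric tensors the elasticity of the shell is described by the positive definite form
$$C(A,B)=\frac{4\lambda\mu}{\lambda+2\mu}\operatorname{trace}A\,\operatorname{trace}B+4\mu\,\langle A,B\rangle .$$
Let $h$ be the second fundamental form of $M$. A normal displacement $\eta\boldsymbol\nu$ produces the linearized membrane strain $-h\eta$ and the linearized bending strain $\nabla^2\eta-h^2\eta$. Koiter's energy is $K(\eta)=K(\eta,\eta)$, where
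$$K(\eta,b)=\frac12\int_M\epsilon_0\,C(h\eta,hb)+\frac{\epsilon_0^3}3\,C(\nabla^2\eta-h^2\eta,\nabla^2b-h^2b)\,dA.$$

This is a continuous, symmetric, nonnegative form on $H^2_0(M)$. The bending term gives $\|\nabla^2\eta\|_{L^2}^2\le c(K(\eta)+\|\eta\|^2_{L^2})$, and we have $\|\nabla\eta\|_{L^2}^2=-\int_M\eta\,\Delta\eta\,dA$. Hence
$$\|\eta\|_K^2=2K(\eta)+\|\eta\|_{L^2(M)}^2$$
defines an equivalent norm on $H^2_0(M)$. No other property of $K$ will be used.

## 4 Statement of the problem

The fluid occupies $\Omega^I_\eta=\{(t,x):t\in I,\ x\in\Omega_{\eta(t)}\}$. With the densities and the viscosity normalized to $1$, the velocity $\mathbf u$, the pressure $\pi$ and the displacement $\eta$ are to satisfy
$$\begin{aligned}
\partial_t\mathbf u+(\mathbf u\cdot\nabla)\mathbf u-\Delta\mathbf u+\nabla\pi&=\mathbf f,\qquad\operatorname{div}\mathbf u=0&&\text{in }\Omega^I_\eta,\\
\operatorname{tr}_\eta\mathbf u&=\partial_t\eta\,\boldsymbol\nu&&\text{on }I\times\partial\Omega,\\
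\partial_t^2\eta+\operatorname{grad}_{L^2}K(\eta)&=g+\mathbf F\cdot\boldsymbol\nu&&\text{in }I\times M,\\
\eta=0,\qquad\nabla\eta&=0&&\text{on }I\times\partial M,\\
(\eta,\partial_t\eta,\mathbf u)&=(\eta_0,\eta_1,\mathbf u_0)&&\text{at }t=0.
\end{aligned}\tag{4.1}$$
Here $\mathbf F$ is the force that the fluid, with stress $\nabla\mathbf u+(\nabla\mathbf u)^T-\pi\,\mathrm{id}$, exerts on the deformed shell per unit area of $M$.

For $U=(v,\mathbf u)$ and $\Phi=(b,\boldsymbol\varphi)$ we put, suppressing the time variable,
$$\begin{aligned}
R_\eta(U,\Phi)={}&\int_M\big(v^2\gamma(\eta)+g\big)\,b\,dA-2K(\eta,b)\\
&+\int_{\Omega_\eta}\mathbf f\cdot\boldsymbol\varphi-(\mathbf u\cdot\nabla)\mathbf u\cdot\boldsymbol\varphi-\nabla\mathbf u:\nabla\boldsymbol\varphi\,dx .
\end{aligned}$$
Let $U=(\partial_t\eta,\mathbf u)$ come from a smooth solution, and let $\operatorname{div}\boldsymbol\varphi=0$ and $\operatorname{tr}_\eta\boldsymbol\varphi=b\boldsymbol\nu$. Then (4.1) leads to the momentum balance
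$$\frac d{dt}\langle U,\Phi\rangle_\eta=\langle U,\partial_t\Phi\rangle_\eta+R_\eta(U,\Phi);\tag{4.2}$$
see [Len11, Chapter 5]. This formal computation serves only to motivate the definition below.

## 5 Existence

The data are called *admissible* if
$$\mathbf f\in L^2_{\rm loc}([0,\infty)\times\mathbb R^3),\quad g\in L^2_{\rm loc}([0,\infty)\times M),\quad\eta_0\in\mathcal U_\kappa,\quad U_0=(\eta_1,\mathbf u_0)\in V(\eta_0).$$

Let $\eta\in Y^I$ and $\sup_I\|\eta\|_\infty<\alpha<\kappa$. We denote by $X^I_\eta$ the space of divergence-free fields $\mathbf u$ on $\Omega^I_\eta$ with $\mathbf u\in L^\infty(I,L^2)$ and $\nabla\mathbf u\in L^2(\Omega^I_\eta)$.

Consider the divergence-free fields in $H^1(I\times Q)\cap L^\infty(I,L^4(Q))$ that vanish at $t=T$ and have compact support in $\{(t,x):0\le t\le T,\ x\in\Omega_{\eta(t)}\}$. Let $H_0$ be their closure in that space. The space of test functions is
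$$T^I_\eta=\big\{L^\alpha_\eta b+(0,\boldsymbol\varphi):\ b\in W^I,\ b(T)=0,\ \boldsymbol\varphi\in H_0\big\},$$
where only the values of the fluid component on $\Omega^I_\eta$ matter.

**Definition 5.1.** *A weak solution of (4.1) on $I$ is a pair $(\eta,\mathbf u)$ such that $\eta\in Y^I$, $\sup_I\|\eta\|_\infty<\kappa$, $\eta(0)=\eta_0$, $\mathbf u\in X^I_\eta$ and $\operatorname{tr}_\eta\mathbf u=\partial_t\eta\,\boldsymbol\nu$, and such that $U=(\partial_t\eta,\mathbf u)$ satisfies*
$$\mathcal L(\Phi):=\int_I\langle U,\partial_t\Phi\rangle_\eta+R_\eta(U,\Phi)\,dt+\langle U_0,\Phi(0)\rangle_{\eta_0}=0\qquad\text{for all }\Phi\in T^I_\eta.\tag{5.1}$$

**Remark 5.2.** This is the definition in [Len11]. There the shell component of a test function satisfies $P_\eta b=b$. In a tube $S_{\alpha'}$ containing the moving boundary it is extended by $\exp(-\int_\eta^s\operatorname{div}\boldsymbol\nu\,d\tau)\,b\boldsymbol\nu$, and further inside by a solution of the Stokes system. Since $\operatorname{div}\boldsymbol\nu=\partial_s\gamma/\gamma$, the first expression equals $\gamma(\eta)b\boldsymbol\nu/\gamma(s)$. That extension and ours therefore agree in $S_{\min(\alpha,\alpha')}$, so on $\Omega^I_\eta$ they differ by an element of $H_0$. For the same reason, $T^I_\eta$ does not depend on $\alpha$.

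**Theorem 5.3** (Lengeler). *For all admissible data there are $T^*\in(0,\infty]$ and a pair $(\eta,\mathbf u)$ that is a weak solution on $(0,T)$ for every $T<T^*$. For $t<T^*$ it satisfies*
$$\begin{aligned}
&\|U(t)\|^2_{\eta(t)}+\|\eta(t)\|_K^2+2\int_0^t\|\nabla\mathbf u\|_{L^2}^2\,d\tau\\
&\qquad\le e^{2t}\big(\|U_0\|_{\eta_0}^2+\|\eta_0\|_K^2\big)+\int_0^te^{2(t-\tau)}\big(\|\mathbf f\|^2_{L^2(\Omega_{\eta(\tau)})}+\|g\|^2_{L^2(M)}\big)\,d\tau .
\end{aligned}\tag{5.2}$$
*Either $T^*=\infty$, or $\|\eta(t)\|_\infty\to\kappa$ as $t\to T^*$.*

The right-hand side of (5.2) increases with $t$. Its value at $T$ therefore bounds $\|\eta\|^2_{Y^I}+\|\mathbf u\|^2_{X^I_\eta}$, up to the equivalence of norms. This is the estimate in [Len11, Theorem 5.3].

**Preparation.** Choose a countable dense set $\mathcal D\subset H^2_0(M)$. Choose also a countable set $\Psi\subset C^\infty_{c,\sigma}(Q)$ such that $\Psi\cap C^\infty_{c,\sigma}(O)$ is $H^1$-dense in $C^\infty_{c,\sigma}(O)$ for every open $O\subset Q$. It suffices to arrange this for the finite unions of balls with rational centres and radii, since every compact subset of $O$ is covered by such a union inside $O$.

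A *mode* is a map $X$ together with its domain $\mathcal O\subset\mathcal U_\kappa$, of one of two kinds:

- *shell modes:* $X(\eta)=L^\alpha_\eta b$ on $\mathcal O=\mathcal U_\alpha$, where $b\in\mathcal D$ and $\alpha\in(0,\kappa)$ is rational;
- *interior modes:* $X(\eta)=(0,\boldsymbol\psi)$ on $\mathcal O=\{\eta\in\mathcal U_\kappa:\operatorname{supp}\boldsymbol\psi\subset\Omega_\eta\}$, where $\boldsymbol\psi\in\Psi$.

We enumerate the modes as $(X_k,\mathcal O_k)$, $k\in\mathbb N$. Lemma 2.4 and Proposition 2.5 give the following three properties.

**(M1)** $\mathcal O_k$ is open in $H^2_0(M)$ with respect to $\|\cdot\|_\infty$. The map $X_k:\mathcal O_k\to Z$ is $C^1$ with respect to the $W^{1,4}$ norm, and $\|DX_k(\eta)v\|_{\mathcal H}\le c_k\|v\|_{L^2}$.

**(M2)** For $\eta\in\mathcal O_k$, the pair $X_k(\eta)=(b,\boldsymbol\varphi)$ belongs to $V(\eta)$ and satisfies $\operatorname{tr}_\eta\boldsymbol\varphi=b\boldsymbol\nu$.

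**(M3)** For each $\eta\in\mathcal U_\kappa$, the set $\{X_k(\eta):\eta\in\mathcal O_k\}$ spans a dense subspace of $V(\eta)$.

Let $N_n$ be the finite-dimensional affine space through $\eta_0$ whose directions are spanned by $e$ and by the functions $b\in\mathcal D$ that occur in the first $n$ modes. For $k\le n$, consider the points of $N_n$ whose $\|\cdot\|_\infty$-distance from $H^2_0(M)\setminus\mathcal O_k$ is at least $1/n$. They form a compact, possibly empty, subset of the open set $\mathcal O_k\cap N_n$. Choose $m^n_k\in C_c^\infty(\mathcal O_k\cap N_n)$ equal to $1$ on this subset. The *switched modes*
$$X^n_k=m^n_kX_k\in C^1(N_n,Z),$$
extended by zero, have property (M2) at every $\eta\in N_n\cap\mathcal U_\kappa$. We impose (4.2) on them, with a small term added to the momentum.

**Proposition 5.4.** *For each $n$ there are locally absolutely continuous functions $\eta:[0,\infty)\to N_n\cap\mathcal U_\kappa$ and $a:[0,\infty)\to\mathbb R^n$ with the following properties. Put*
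$$U=(v,\mathbf u)=\sum_{k\le n}a_kX^n_k(\eta),\qquad p_k=\langle U,X^n_k(\eta)\rangle_\eta+\frac{a_k}n .$$
*Then $\partial_t\eta=v$, $\eta(0)=\eta_0$, and for $k\le n$*
$$\dot p_k=\langle U,\partial_tX^n_k(\eta)\rangle_\eta+R_\eta(U,X^n_k(\eta)),\qquad p_k(0)=\langle U_0,X^n_k(\eta_0)\rangle_{\eta_0}.\tag{5.3}$$
*Moreover, (5.2) holds for all $t\ge0$ with the additional term $|a(t)|^2/n$ on the left.*

**Proof.** Suppose that $\partial_t\eta=v$. For a curve $\Phi=(b,\boldsymbol\varphi)$ in $Z$ with $\operatorname{tr}_\eta\boldsymbol\varphi=b\boldsymbol\nu$, formula (2.1) and (M2) give
$$\frac d{dt}\langle U,\Phi\rangle_\eta=\langle\partial_tU,\Phi\rangle_\eta+\langle U,\partial_t\Phi\rangle_\eta+\int_Mv^2b\,\gamma(\eta)\,dA.\tag{5.4}$$
Let $b_k$ be the shell component of $X^n_k(\eta)$. By (5.4), the differential equation in (5.3) is equivalent to
$$\langle\partial_tU,X^n_k(\eta)\rangle_\eta+\frac{\dot a_k}n=R_\eta(U,X^n_k(\eta))-\int_Mv^2b_k\,\gamma(\eta)\,dA.\tag{5.5}$$
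Here $\partial_tU=\sum_j\dot a_jX^n_j(\eta)+\sum_ja_jDX^n_j(\eta)v$. The matrix that multiplies $\dot a$ is
$$\langle X^n_j(\eta),X^n_k(\eta)\rangle_\eta+\delta_{jk}/n .$$
It is positive definite and depends continuously on $\eta$. The same matrix determines $a(0)$ from the initial condition in (5.3).

By construction, $v$ is a direction of $N_n$. Thus (5.5) and $\partial_t\eta=v$ form an ordinary differential equation for $(\eta,a)\in(N_n\cap\mathcal U_\kappa)\times\mathbb R^n$. Its right-hand side is measurable in $t$ and continuous in $(\eta,a)$. On compact sets it is bounded by $c(1+\|\mathbf f(t)\|_{L^2(Q)}+\|g(t)\|_{L^2})$. By A.2 there is a maximal solution.

We multiply (5.5) by $a_k$ and sum over $k$. By (5.4), and by (2.2) with $\zeta=|\mathbf u|^2/2\in W^{1,4}(Q)$,
$$\langle\partial_tU,U\rangle_\eta=\frac12\frac d{dt}\|U\|_\eta^2-\frac12\int_Mv^3\gamma(\eta)\,dA,\qquad\int_{\Omega_\eta}(\mathbf u\cdot\nabla)\mathbf u\cdot\mathbf u\,dx=\frac12\int_Mv^3\gamma(\eta)\,dA .$$
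The cubic terms cancel, and we obtain
$$\frac d{dt}\Big(\frac12\|U\|_\eta^2+\frac{|a|^2}{2n}+K(\eta)\Big)+\int_{\Omega_\eta}|\nabla\mathbf u|^2\,dx=\int_{\Omega_\eta}\mathbf f\cdot\mathbf u\,dx+\int_Mgv\,dA .$$
Hence $\mathcal E=\|U\|_\eta^2+|a|^2/n+\|\eta\|_K^2$ satisfies
$$\dot{\mathcal E}+2\|\nabla\mathbf u\|^2_{L^2(\Omega_\eta)}\le2\mathcal E+\|\mathbf f\|^2_{L^2(\Omega_\eta)}+\|g\|^2_{L^2}.$$
The initial condition gives $\|U(0)\|_{\eta_0}^2+|a(0)|^2/n=\langle U_0,U(0)\rangle_{\eta_0}$. By the Cauchy–Schwarz inequality, this quantity is at most $\|U_0\|^2_{\eta_0}$. Gronwall's lemma now yields the asserted estimate.

In particular, $a$ stays bounded on bounded time intervals. Outside the compact set $\{\eta_0\}\cup\bigcup_{k\le n}\operatorname{supp}m^n_k\subset N_n\cap\mathcal U_\kappa$ all modes are switched off, so $\partial_t\eta=0$ there. Hence $\eta$ never leaves this set, and the solution is global. ∎

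We denote these solutions by $\eta_n$, $a^n$, $p^n$ and $U_n=(v_n,\mathbf u_n)$. From now on $\mathbf u_n$ is restricted to $\Omega_{\eta_n}$ and extended by zero.

**Proposition 5.5.** *There are a subsequence and a function $\eta$ such that, for every $T$, we have $\eta\in Y^I$ and $\eta_n\to\eta$ in $C(\bar I,W^{1,4}(M))$. Moreover, $\eta_n(t)\rightharpoonup\eta(t)$ in $H^2_0(M)$ for every $t$. Let*
$$T^*=\inf\{t\ge0:\ \|\eta(t)\|_\infty=\kappa\}\in(0,\infty].$$
*Then there is $U=(\partial_t\eta,\mathbf u)$ such that, for every $T<T^*$:*

*(i) $U_n(t)\rightharpoonup U(t)$ in $\mathcal H$ for every $t\in\bar I$;*

*(ii) $U_n\to U$ in $L^2(I,\mathcal H)$;*

*(iii) $\mathbf u\in X^I_\eta$, $\nabla\mathbf u_n\rightharpoonup\nabla\mathbf u$ in $L^2(I\times Q)$, and $\operatorname{tr}_\eta\mathbf u=\partial_t\eta\,\boldsymbol\nu$.*

**Proof.** By Proposition 5.4, for every $T$,
$$\sup_{\bar I}\big(\|U_n\|_{\mathcal H}+\|\eta_n\|_{H^2}+n^{-1/2}|a^n|\big)+\|\nabla\mathbf u_n\|_{L^2(I\times Q)}\le c(T).\tag{5.6}$$
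So the $\eta_n$ are uniformly Lipschitz continuous on $\bar I$ with values in $L^2(M)$. Their values lie in a compact subset of $W^{1,4}(M)$, on which the $L^2$ and $W^{1,4}$ metrics are uniformly equivalent. The Arzelà–Ascoli theorem and a diagonal argument give the assertions on $\eta$. We have $T^*>0$ because $\eta(0)=\eta_0\in\mathcal U_\kappa$.

(i) By (M1), the set $I_k=\{t\in[0,T^*):\eta(t)\in\mathcal O_k\}$ is relatively open. Let $J\subset I_k$ be a compact interval. Then $\eta(J)$ has positive $\|\cdot\|_\infty$-distance from the complement of $\mathcal O_k$. Consequently $m^n_k(\eta_n)=1$ on $J$ for large $n$. By (M1) and (5.6), for these $n$,
$$X^n_k(\eta_n)=X_k(\eta_n)\to X_k(\eta)\ \text{ in }C(J,Z),\qquad\sup_J\|\partial_tX_k(\eta_n)\|_{\mathcal H}\le c.\tag{5.7}$$
In particular, both components of $X_k(\eta_n)$ are uniformly bounded. The convective term in (5.3) is therefore at most $c\|\mathbf u_n\|_{L^2}\|\nabla\mathbf u_n\|_{L^2}$, and the term containing $v_n^2$ is at most $c\|v_n\|_{L^2}^2$. Altogether,
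$$|p^n_k|+|\dot p^n_k|\le c\,\big(1+\|\nabla\mathbf u_n\|_{L^2}+\|\mathbf f\|_{L^2(Q)}+\|g\|_{L^2}\big)\quad\text{on }J .$$
Thus $(p^n_k)_n$ is bounded in $H^1(J)$ and has a uniformly convergent subsequence.

Countably many such intervals cover $I_k$, and $a^n/n\to0$ by (5.6). After one more diagonal argument we therefore know that
$$\lim_{n\to\infty}\big(U_n(t),X_k(\eta(t))\big)_{\mathcal H}\quad\text{exists for all }k\text{ and all }t\in I_k.\tag{5.8}$$

Fix $t<T^*$. The sequence $U_n(t)\in V(\eta_n(t))$ is bounded in $\mathcal H$, and $\eta_n(t)\to\eta(t)$ uniformly. Hence the fluid component of any weak cluster point vanishes outside $\Omega_{\eta(t)}$, and (2.2) passes to the limit. So all weak cluster points lie in $V(\eta(t))$. By (5.8), the difference of two of them is orthogonal to every $X_k(\eta(t))$ with $\eta(t)\in\mathcal O_k$. By (M3), this difference is zero.

Thus the whole sequence $U_n(t)$ converges weakly to some $U(t)\in V(\eta(t))$. As a pointwise weak limit, $U$ is measurable and bounded on $I$. Its first component is $\partial_t\eta$, because $v_n=\partial_t\eta_n$.

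(ii) Fix $\alpha<\kappa$ such that $\eta$ and, for large $n$, the $\eta_n$ take values in $\mathcal U_\alpha$ on $\bar I$. For $\varepsilon>0$ put
$$d_n(t)=\Big(\|U_n(t)-U(t)\|_{\mathcal H}^2-\varepsilon\|\nabla\mathbf u_n(t)\|_{L^2}^2\Big)_+ .$$
We claim that $d_n(t)\to0$ for every $t\in\bar I$. Otherwise $d_n(t)\ge\delta>0$ along a subsequence. By (5.6), $\|\nabla\mathbf u_n(t)\|_{L^2}$ is bounded along this subsequence. By Proposition 2.2, both $\mathbf u_n(t)$ and its trace $v_n(t)\boldsymbol\nu$ converge strongly in $L^2$ along a further subsequence. By (i), the limit of $U_n(t)$ is $U(t)$. This contradicts $d_n(t)\ge\delta$.

The $d_n$ are uniformly bounded, so $\int_Id_n\,dt\to0$. With (5.6) we obtain
$$\limsup_n\int_I\|U_n-U\|^2_{\mathcal H}\,dt\le c\,\varepsilon,$$
and $\varepsilon$ is arbitrary.

(iii) Test $\nabla\mathbf u_n$ with smooth functions that have compact support either in $\Omega^I_\eta$ or outside its closure. This shows that every weak cluster point of $\nabla\mathbf u_n$ in $L^2(I\times Q)$ equals $\nabla\mathbf u$. Since $U(t)\in V(\eta(t))$, it follows that $\mathbf u\in X^I_\eta$.

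By Fatou's lemma, $\liminf_n\|\nabla\mathbf u_n(t)\|_{L^2}<\infty$ for almost every $t$. For such $t$, Proposition 2.2 and (i) allow us to pass to the limit in $\operatorname{tr}_{\eta_n(t)}\mathbf u_n(t)=v_n(t)\boldsymbol\nu$ along a suitable subsequence. ∎

**Proof of Theorem 5.3.** Take $\eta$, $\mathbf u$ and $T^*$ from Proposition 5.5. The alternative for $T^*$ follows from its definition and the continuity of $\eta$. Estimate (5.2) follows from Proposition 5.4, by weak lower semicontinuity on the left and dominated convergence on the right.

Fix $T<T^*$ and a rational $\alpha$ with $\sup_I\|\eta\|_\infty<\alpha<\kappa$. It remains to prove (5.1). By Lemma 2.1 we have $\mathbf u\in L^2(I,L^4)$, and so $(\mathbf u\cdot\nabla)\mathbf u\in L^1(I,L^{4/3})$. We also have $(\partial_t\eta)^2\in L^\infty(I,L^1)$. Therefore $\mathcal L$ is a bounded linear functional on $Z^I$.

*Step 1: modes.* Let $\rho$ be a Lipschitz function on $[0,T]$ with $\rho(T)=0$, supported in a compact interval $J\subset I_k$. Put $\Phi=\rho X_k(\eta)$ and $\Phi_n=\rho X_k(\eta_n)$. For large $n$, multiplying (5.3) by $\rho$ and integrating gives
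$$\int_I\langle U_n,\partial_t\Phi_n\rangle_{\eta_n}+R_{\eta_n}(U_n,\Phi_n)\,dt+\langle U_0,\Phi(0)\rangle_{\eta_0}=-\frac1n\int_I\dot\rho\,a^n_k\,dt .$$
The right-hand side tends to zero by (5.6). By (5.7), $\Phi_n\to\Phi$ in $C(\bar I,Z)$, and so uniformly, and $\partial_t\Phi_n\rightharpoonup\partial_t\Phi$ in $L^2(I,\mathcal H)$.

We now use Proposition 5.5. The first term converges because $U_n\to U$ strongly. The two nonlinear terms of $R$ converge because $v_n^2\to(\partial_t\eta)^2$ in $L^1(I\times M)$ and $(\mathbf u_n\cdot\nabla)\mathbf u_n\rightharpoonup(\mathbf u\cdot\nabla)\mathbf u$ in $L^1(I\times Q)$. The viscous and the elastic term converge by weak convergence, and the force terms by dominated convergence. Thus
$$\mathcal L(\rho X_k(\eta))=0.\tag{5.9}$$

*Step 2: the shell part of a test function.* Let $b\in W^I$ with $b(T)=0$. Then $b$ is a limit in $W^I$ of finite sums $\sum_i\rho_ib_i$, where $b_i\in\mathcal D$ and the $\rho_i$ are Lipschitz functions with $\rho_i(T)=0$. To see this, extend $b$ by zero beyond $T$, shift it to the left and mollify in time. Then interpolate piecewise linearly and move the nodal values at times before $T$ into $\mathcal D$.

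For the shell modes with our value of $\alpha$ we have $[0,T]\subset I_k$. So (5.9) and Lemma 2.4(c) give $\mathcal L(L^\alpha_\eta b)=0$.

*Step 3: the interior part.* By the definition of $H_0$, it suffices to consider a divergence-free $\boldsymbol\varphi$ with $\boldsymbol\varphi(T)=0$ whose support has positive distance from the moving boundary. Mollification in space with a small radius preserves these properties. The mollified fields converge in $H^1(I\times Q)$. They also converge in $L^4(Q)$ for almost every $t$, with a uniform bound. By dominated convergence in the convective term, the values of $\mathcal L$ converge as well. We may therefore assume that $\boldsymbol\varphi\in H^1(I,H^1(Q))$ and that $\boldsymbol\varphi(t)\in C^\infty_{c,\sigma}(Q)$ for every $t$.

Let $0=t_0<\dots<t_N=T$ be a uniform partition with hat functions $\rho_i$. As $N\to\infty$,
$$\sum_{i<N}\rho_i\,\boldsymbol\varphi(t_i)\to\boldsymbol\varphi\quad\text{in }H^1(I,H^1(Q))\hookrightarrow H^1(I\times Q)\cap L^\infty(I,L^4(Q)).$$
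For large $N$, the field $\boldsymbol\varphi(t_i)$ is supported in
$$O_i=\bigcap_{t\in\operatorname{supp}\rho_i}\Omega_{\eta(t)}.$$
This set is open, since it is the domain belonging to the continuous function $\min_{t\in\operatorname{supp}\rho_i}\eta(t)$. So $\boldsymbol\varphi(t_i)$ is an $H^1$-limit of fields $\boldsymbol\psi\in\Psi$ supported in $O_i$. For the corresponding interior modes we have $\operatorname{supp}\rho_i\subset I_k$, and (5.9) applies. It follows that $\mathcal L(0,\rho_i\boldsymbol\varphi(t_i))=0$ for all $i<N$, and hence that $\mathcal L(0,\boldsymbol\varphi)=0$.

Steps 2 and 3 together prove (5.1). ∎

## 6 Outlook

The proof applies without change to any continuous, symmetric, nonnegative form $K$ for which $\|\cdot\|_K$ is equivalent to the norm of $H^2_0(M)$. The passage to the limit uses that the elastic and the viscous term are linear. For the nonlinear Koiter energy treated in [MS22], or for the shear-dependent viscosities discussed in [Len11, Chapter 6], one would also have to identify the weak limits of these terms. We have not investigated whether switched modes simplify that step.

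## Appendix: Facts used

**A.1 Bogovskii's operator** ([Bog79], [BS90]). Let $D\subset\mathbb R^3$ be a bounded Lipschitz domain. There is a linear operator $\mathcal B$, defined on functions with zero integral over $D$, such that $\operatorname{div}\mathcal Br=r$. It is bounded from $L^p(D)$ to $W^{1,p}_0(D,\mathbb R^3)$ for every $1<p<\infty$.

**A.2 Carathéodory's theorem** ([Hal80, Section I.5]). Let $O\subset\mathbb R^d$ be open. Let $F:[0,\infty)\times O\to\mathbb R^d$ be measurable in $t$ and continuous in $y$. Suppose that on each compact subset of $O$ it is bounded by a function in $L^1_{\rm loc}([0,\infty))$. Then the problem $\dot y=F(t,y)$, $y(0)=y_0\in O$, has a maximal, locally absolutely continuous solution. If its interval of existence is bounded, the solution does not stay in a compact subset of $O$.

**A.3 Sobolev spaces.** We use the Meyers–Serrin theorem, and the theorems of Sobolev and Rellich on fixed regular domains and compact manifolds; see [AF03]. In particular, $H^2(\partial\Omega)$ embeds compactly into $W^{1,p}(\partial\Omega)$ for all $p<\infty$. In dimensions two and three, $W^{1,4}$ is an algebra of continuous functions. We also use the embedding $W^I\hookrightarrow C(\bar I,H^1(M))$. It follows from the identity $\frac d{dt}\|\nabla b\|^2_{L^2}=-2\int_M\partial_tb\,\Delta b\,dA$ for functions that are smooth in time; compare [LM72, Chapter 1].

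## References

[AF03] R. A. Adams, J. J. F. Fournier: *Sobolev Spaces*. 2nd ed., Academic Press, 2003.

[Bog79] M. E. Bogovskii: Solution of the first boundary value problem for the equation of continuity of an incompressible medium. *Soviet Math. Dokl.* 20 (1979), 1094–1098.

[BS90] W. Borchers, H. Sohr: On the equations rot v = g and div u = f with zero boundary conditions. *Hokkaido Math. J.* 19 (1990), 67–87.

[CDEG05] A. Chambolle, B. Desjardins, M. J. Esteban, C. Grandmont: Existence of weak solutions for the unsteady interaction of a viscous fluid with an elastic plate. *J. Math. Fluid Mech.* 7 (2005), 368–404.

[Gra08] C. Grandmont: Existence of weak solutions for the unsteady interaction of a viscous fluid with an elastic plate. *SIAM J. Math. Anal.* 40 (2008), 716–737.

[Hal80] J. K. Hale: *Ordinary Differential Equations*. 2nd ed., Krieger, 1980.

[Hop51] E. Hopf: Über die Anfangswertaufgabe für die hydrodynamischen Grundgleichungen. *Math. Nachr.* 4 (1951), 213–231.

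[Len11] D. Lengeler: *Globale Existenz für die Interaktion eines Navier-Stokes-Fluids mit einer linear elastischen Schale*. Dissertation, Universität Freiburg, 2011. arXiv:1204.1304.

[LM72] J.-L. Lions, E. Magenes: *Non-Homogeneous Boundary Value Problems and Applications*, Vol. I. Springer, 1972.

[LR14] D. Lengeler, M. Růžička: Weak solutions for an incompressible Newtonian fluid interacting with a Koiter type shell. *Arch. Ration. Mech. Anal.* 211 (2014), 205–255. arXiv:1207.3696.

[MČ13] B. Muha, S. Čanić: Existence of a weak solution to a nonlinear fluid-structure interaction problem modeling the flow of an incompressible, viscous fluid in a cylinder with deformable walls. *Arch. Ration. Mech. Anal.* 207 (2013), 919–968.

[MČ19] B. Muha, S. Čanić: A generalization of the Aubin–Lions–Simon compactness lemma for problems on moving domains. *J. Differential Equations* 266 (2019), 8370–8418. arXiv:1810.11828.

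[Min26] C. Mîndrilă: Time-periodic solutions for viscous fluids interacting with nonlinear Koiter plates. arXiv:2605.19051.

[MiS23] C. Mîndrilă, S. Schwarzacher: Time-periodic weak solutions for the interaction of an incompressible fluid with a linear Koiter type shell under dynamic pressure boundary conditions. arXiv:2303.13625.

[Mou16] A. Moussa: Some variants of the classical Aubin–Lions lemma. *J. Evol. Equ.* 16 (2016), 65–93. arXiv:1401.7231.

[MR26] C. Mîndrilă, A. Roy: Existence of weak solutions for incompressible fluid–Koiter shell interactions with Navier slip boundary condition. arXiv:2602.20016.

[MS22] B. Muha, S. Schwarzacher: Existence and regularity of weak solutions for a fluid interacting with a non-linear shell in three dimensions. *Ann. Inst. H. Poincaré C Anal. Non Linéaire* 39 (2022), 1369–1412. arXiv:1906.01962.

[TW20] S. Trifunović, Y.-G. Wang: Existence of a weak solution to the fluid-structure interaction problem in 3D. *J. Differential Equations* 268 (2020), 1495–1531. arXiv:1810.08817.
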